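\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Torsion in higher Chow groups of varieties over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth projective $d$-fold over a local field of characteristic $p$, we
determine when $CH^{d+1}(X,j)$ has $p$-torsion that survives over the separable
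closure. When it does, the $p$-torsion has the cardinality of the continuum.
\end{abstract}

\section{Introduction}

A theorem of Tate \cite{ta} says that if $K=\F_q((t))$ is a local field of
characteristic $p$, then
$$K_2(K)\simeq \F_q^*\oplus D$$
with $D$ uniquely divisible. In particular, the torsion is finite. It is natural
to ask whether the same finiteness holds for the $K$-groups and higher Chow groups
of a smooth projective variety $X$ of dimension $d$ over $K$.

Much is known when the codimension exceeds $d$. Hiranouchi and Sugiyama \cite{hs}
describe $CH^r(X,j)$ for $r\geq d+2$, and these groups are uniquely $p$-divisible.
Gupta, Krishna and Rathore \cite{gkr} prove that $K_n(X)$ has finite torsion for
$n\geq d+2$. When $X$ has good reduction, they also prove that the prime-to-$p$
torsion of $CH^{d+1}(X,j)$ is finite, and that the kernel of the reciprocity map
$$\rho_X:SK_1(X)=CH^{d+1}(X,1)\longrightarrow\pi_1^{ab}(X)$$
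of Bloch \cite{bl} and Saito \cite{sa} is uniquely divisible by every prime other
than $p$. These results leave open the $p$-primary torsion in codimension $d+1$.
We show here that finiteness fails there, and that the failure is governed by
$$H^j(X):=\varprojlim_m H^j_{\et}(X_{K^s},\Z/p^m),$$
where $K^s$ is a separable closure of $K$.

The method is to pair cycles modulo $p$ with a class in $H^j(X)$, which gives an
element of $(K^s)^*/p$. Using the Cartier operator we write down cycles modulo $p$
on which the pairing takes uncountably many values. A weight argument shows that it
takes only countably many values on integral cycles. The Bockstein sequence turns
the difference into torsion.

This leads to the following results.

\begin{thm}\label{A}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $d$
over $K$, and let $1\leq j\leq d$.
\begin{enumerate}
\item If $H^j(X)\neq0$, then $CH^{d+1}(X,j)[p]$ has the cardinality of the
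continuum, and so does its image in $CH^{d+1}(X_{K^s},j)$.
\item If $H^j(X)=0$, then $CH^{d+1}(X_{K^s},j)$ has no $p$-torsion.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $X$ be as above, with $d\geq1$. If Frobenius is nilpotent on $H^d(X,\OO_X)$,
then $K_d(X)$ and $CH^{d+1}(X,d)$ have no $p$-torsion. Otherwise the $p$-torsion of
each has the cardinality of the continuum. In both cases $K_{d+1}(X)/p$ is
countable.
\end{thm}

Here $A[n]$ and $A/n$ denote the kernel and cokernel of multiplication by $n$. No
assumption is made on the reduction of $X$. For a curve, the theorems settle the
question of unique divisibility at $p$. The $p$-primary torsion of $\ker\rho_X$ is
zero if the $p$-rank is zero, and is a direct sum of continuum many copies of
$\Q_p/\Z_p$ otherwise (Corollary~\ref{rec}).

Over $p$-adic fields, Asakura and Saito \cite{as} found surfaces with infinite
torsion in $CH^2(X)$ and curves with infinite torsion in $CH^2(X,1)$. We take from
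them the idea of obtaining torsion from an upper bound on the image of a regulator.
In their examples the $n$-torsion is still finite for each $n$. In ours the
$p$-torsion is already uncountable, even for an ordinary elliptic curve defined
over $\F_q$.

Our upper bound is modelled on Beilinson's rigidity of regulators \cite{be}, and it
uses weights in the manner of Katz and Lang \cite{kl}. The use of finite
dimensional spaces of forms stable under the Cartier operator is familiar from
Anderson's work \cite{an}. The duality in Section 4.3 is a version, over an
imperfect field, of the duality for zero-cycles in \cite{ge}.

One case remains undecided. If $j<d$ and $H^j(X)=0$, we show that every
$p$-torsion class in $CH^{d+1}(X,j)$ dies in a finite separable extension, but we do
not show that there are only finitely many such classes.

Section 2 collects what we need on differential forms and $p$-adic \'etale
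cohomology. Section 3 sets up the Bockstein sequence and the pairing. Section 4
constructs the cycles modulo $p$, and Section 5 bounds the values of the pairing on
integral cycles. The theorems are proved in Section 6, which ends with examples.

\section{Preliminaries}

All fields have characteristic $p$. We write $F^s$ for a separable closure of a
field $F$ and $G_F$ for its Galois group. The letter $X$ always denotes a smooth,
projective, geometrically connected variety of dimension $d\geq1$. Such a variety
is a limit of smooth $\F_p$-schemes with affine transition maps, and we apply
results on smooth $\F_p$-schemes to it by passing to the limit.

\subsection{Logarithmic forms and the trace}

Let $X$ be defined over $F$. We write $\Omega^r_X$ for the forms over $\F_p$, and
$\nu_m(r)=W_m\Omega^r_{\log}$ for the logarithmic de Rham--Witt sheaves \cite{il}.
These are \'etale sheaves, and we use the same symbols for their restrictions to
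the Zariski site. One has
$$\nu_m(0)=\Z/p^m,\qquad H^0(F,\nu_m(1))=F^*/p^m,$$
and $\dlog$ embeds $F^*/p$ in $\Omega^1_F$. On $X$ we abbreviate $\nu_m(d+1)$ to
$\nu_m$.

The projection $\Omega^{d+1}_X\to\Omega^1_F\otimes_F\Omega^d_{X/F}$ and the trace of
Serre duality give a map
$$\tr:H^d(X,\Omega_X^{d+1})\longrightarrow\Omega^1_F .$$
It commutes with arbitrary extensions of $F$. Let $x$ be a rational point with
local parameters $x_1,\dots,x_d$, and let $\eta\in\Omega^1_F$. The form
$$\eta\wedge\dlog x_1\wedge\dots\wedge\dlog x_d$$
defines a class with support in $x$, and hence a class $[\eta]_x$ in
$H^d(X,\Omega^{d+1}_X)$. We normalize the sign of the trace so that
$\tr[\eta]_x=\eta$.

We need the following case of the Gysin morphisms of Gros
\cite[Chapter II, \S1]{gr}.

\begin{thm}[Gros]\label{gros}
Let $f:\mathcal X\to B$ be a smooth projective morphism of relative dimension $d$
between smooth $\F_p$-schemes. There are maps of \'etale sheaves
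$$\tr_m:R^df_*\nu_m(d+1)\longrightarrow\nu_m(1),$$
compatible with the projections from level $m+1$ to level $m$, such that $\tr_1$ is
induced by the trace on differential forms.
\end{thm}

\subsection{The Cartier operator}

Now let $X$ be defined over $K$, and let $E$ be $K$ or $K^s$. Then $t$ is a
$p$-basis of $E$, so $\Omega^1_E=E\,dt$, and the forms of top degree on $X_E$ are
$$\omega=\Omega^{d+1}_{X_E}=\Omega^1_E\otimes_E\Omega^d_{X_E/E}.$$
The Cartier operator $\C$ is an additive surjective endomorphism of the sheaf
$\omega$, and also of $\Omega^1_E$. It satisfies $\C(f^pv)=f\,\C(v)$. Its fixed part
is $\nu_1$ on $\omega$, and $\dlog E^*$ on $\Omega^1_E$.

A {\bf Cartier module} over $E$ will mean a finite dimensional $E$-vector space $V$
with an additive map $\C:V\to V$ such that $\C(a^pv)=a\,\C(v)$. The images $\C^N(V)$
form a decreasing chain of subspaces. We write $V_\infty$ for its stable value.
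Thus $\C$ is surjective on $V_\infty$ and nilpotent on $V/V_\infty$.

If $D$ is an effective divisor, then $H^0(X_E,\omega(nD))$ is a Cartier module. Indeed,
for a local equation $g$ of $D$ one has
$$\C(g^{-n}v)=g^{-n}\,\C(g^{(p-1)n}v).$$
Let $\phi$ denote the Frobenius on the cohomology of $\OO$.

\begin{lem}\label{adj}
For $v\in H^{d-j}(X_{K^s},\omega)$ and $y\in H^j(X_{K^s},\OO)$,
$$\tr(\C v\cup y)=\C\tr(v\cup\phi y).$$
\end{lem}

\begin{proof}
The identity $\C v\cup y=\C(v\cup\phi y)$ holds on \v Cech cochains. It remains to
see that $\tr$ commutes with $\C$. Choose $x\in X(K^s)$. Since $\tr$ is bijective on
$H^d(X_{K^s},\omega)$, every class there has the form $[\eta]_x$. Finally,
$\C[\eta]_x=[\C\eta]_x$.
\end{proof}

\subsection{$p$-adic \'etale cohomology}

For $X$ over any field $F$, put
$H^j(X)=\varprojlim_m H^j_{\et}(X_{F^s},\Z/p^m)$. The groups in this limit are
finite and do not change under extension of separably closed fields. The limit is a
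finitely generated $\Z_p$-module, and $H^j(X)/p$ injects into
$H^j_{\et}(X_{F^s},\Z/p)$.

Let $U^j\subset H^j(X_{F^s},\OO)$ be the span of the image of $\phi^N$ for large
$N$. Over a separably closed field, $\phi-1$ is surjective on $H^j(X_{F^s},\OO)$,
and an $\F_p$-basis of its kernel is a basis of $U^j$. The Artin--Schreier sequence
therefore gives
\begin{equation}\label{AS}
H^j_{\et}(X_{F^s},\Z/p)=H^j(X_{F^s},\OO)^{\phi=1},\qquad
U^j=H^j_{\et}(X_{F^s},\Z/p)\otimes F^s .
\end{equation}
For $\chi\in H^j(X)$ we write $\bar\chi$ for its image in $H^j(X_{F^s},\OO)$. If
$H^j(X)\neq0$, there is a $\chi$ with $\bar\chi\neq0$.

\begin{lem}\label{weights}
Let $X$ be defined over a finitely generated field $k$, and let $j\geq1$.
\begin{enumerate}
\item Every linear form $H^j(X)\to\Z_p$ invariant under an open subgroup of $G_k$
is zero.
\item If $A$ is an abelian variety over $k$, every $G_k$-equivariant linear map
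$H^j(X)\to T_pA(\bar k)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may extend $k$ and assume that the subgroup is $G_k$. Spread $X$ out to
a smooth projective family $f:\mathcal X\to S$, where $S$ is a smooth
$\F_p$-variety with function field $k$. Shrink $S$ until all the sheaves
$R^if_*\Z/p$ are locally constant. By induction on $m$, so are all the
$R^if_*\Z/p^m$. Hence $G_k$ acts on $H^j(X)$ through its quotient $\pi_1(S)$.
Proper base change identifies $H^j(X)$ with $H^j(\mathcal X_s)$ for a closed point
$s$.

The eigenvalues of the geometric Frobenius of $s$ on $H^j(\mathcal X_s)\otimes\Q$ are
its eigenvalues of slope zero on crystalline cohomology \cite[II.5]{il}. By
\cite{de} and \cite{km}, they are algebraic numbers of complex absolute value
$|k(s)|^{j/2}$. None of them is $1$, which proves (1).

For (2), recall that $H^1(A)=\Hom(T_pA(\bar k),\Z_p)$. An equivariant map gives an
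invariant linear form on $H^j(X)\otimes H^1(A)\otimes\Q$. By the K\"unneth formula
this is a direct summand of $H^{j+1}(X\times A)\otimes\Q$, so the form vanishes by
(1). As $T_pA(\bar k)$ is torsion free, the map is zero.
\end{proof}

\section{Higher Chow groups and the Bockstein sequence}

\subsection{The Bockstein sequence}

Geisser and Levine \cite{gl} prove two statements on the Zariski site of a smooth
scheme over a perfect field. The motivic complex $\Z/p^m(r)$ is quasi-isomorphic to
$\nu_m(r)[-r]$, and the sheaf associated with $K_r(-;\Z/p^m)$ is $\nu_m(r)$. Both
identifications are given by $\dlog$ on symbols and commute with pull-back. In
particular, $\nu_m$ is flat over $\Z/p^m$ and $\nu_m/p=\nu_1$.

For $X$ over any field we obtain the exact sequence
\begin{equation}\label{bock}
0\to CH^{d+1}(X,j+1)/p^m\to H^{d-j}_{\Zar}(X,\nu_m)
\stackrel{\beta}{\longrightarrow}CH^{d+1}(X,j)[p^m]\to0 .
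\end{equation}
There are also natural maps $K_{d+1}(X)\to H^0(X,\nu_m)$, compatible as $m$ varies.

If $X$ is defined over $K$, then $\nu_1(r)=0$ for $r>d+1$. The Zariski descent
spectral sequence then gives $K_{d+1}(X;\Z/p)=H^0(X,\nu_1)$, and hence the exact
sequence
\begin{equation}\label{bockK}
0\to K_{d+1}(X)/p\to H^0(X,\nu_1)\to K_d(X)[p]\to0 .
\end{equation}
It also gives $K_n(X;\Z/p)=0$ for $n>d+1$. So $K_d(X)$ is the highest $K$-group that
can have $p$-torsion.

\subsection{The pairing}

For $X$ over $F$, $\xi\in H^{d-j}_{\Zar}(X_{F^s},\nu_1)$ and $\chi\in H^j(X)$, define
$$\langle\xi,\chi\rangle=\tr(\xi\cup\bar\chi)\in\Omega^1_{F^s},$$
using the inclusion $\nu_1\subset\Omega^{d+1}$. This pairing is additive in each
variable and commutes with arbitrary field extensions. We use the same notation for
classes $\xi$ defined over $F$, for elements of $CH^{d+1}(X_{F^s},j+1)$, and, when
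$j=d$, for elements of $K_{d+1}(X_{F^s})$.

\section{Cycles modulo $p$}

In this section $X$ is defined over $K$.

\subsection{Fixed points of the Cartier operator}

\begin{lem}\label{fixed}
Let $Z$ be a Cartier module over $K$ on which $\C$ is surjective, and let $\lambda$
be a non-zero $K$-linear map from $Z$ to a $K$-vector space. Then
$\lambda(Z^{\C=1})$ has the cardinality of the continuum.
\end{lem}

\begin{proof}
Choose a basis $e_1,\dots,e_r$ of $Z$ and vectors $e_i'$ with $\C e'_i=e_i$. Put
$$s\Big(\sum a_ie_i\Big)=\sum a_i^pe_i' .$$
Then $s$ is additive, $s(av)=a^ps(v)$, and $\C s$ is the identity.

We first find $z\in\ker\C$ such that the $\lambda(s^nz)$, $n\geq0$, are not all
zero. Take $N$ with $p^N>r$. Since $\C^N$ is surjective, $Z/\ker\C^N$ has dimension
$r$ over $K^{p^N}$. On the other hand, $\lambda(Z)$ has dimension at least $p^N$ over
$K^{p^N}$. So there is a $v\in\ker\C^N$ with $\lambda(v)\neq0$. We have
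$$v=\sum_{n=0}^{N-1}s^n(z_n),\qquad z_n=\C^nv-s\,\C^{n+1}v\in\ker\C,$$
and one of the $z_n$ will do.

For the maximum norm on $Z$, there is a constant $c$ with $|s(w)|\leq c|w|^p$ for all
$w$. Hence $|s^nz|\leq R^{p^n}$ for some $R$, and the series
$$v(a)=\sum_{n\geq0}s^n(a^pz)=\sum_{n\geq0}a^{p^{n+1}}s^n(z)$$
converges for all sufficiently small $a\in K$. The operator $\C$ is continuous,
because the components $b_i$ of $b=\sum_{i<p}b_i^pt^i$ depend continuously on
$b\in K$. It kills the first term of the series and sends each later term to the
preceding one. Thus $\C v(a)=v(a)$.

The map
$$a\longmapsto\lambda(v(a))=\sum_{n\geq0}a^{p^{n+1}}\lambda(s^nz)$$
is additive. For small $a\neq0$ its first non-zero term dominates the rest. It is
therefore injective on a small ball.
\end{proof}

\subsection{Construction of the elements}

\begin{prop}\label{many}
Let $\chi\in H^j(X)$ with $\bar\chi\neq0$. As $\xi$ runs through
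$H^{d-j}_{\Zar}(X,\nu_1)$, the pairing $\langle\xi,\chi\rangle$ takes continuum many
values.
\end{prop}

\begin{proof}
Cover $X$ by the complements of finitely many hyperplane sections $D_i$. For a set
$I$ of indices put $D_I=\sum_{i\in I}D_i$. The \v Cech complex of $\omega$ for this
affine covering is the union over $n$ of the subcomplexes with terms
$$A_n^a=\prod_{|I|=a+1}H^0(X,\omega(nD_I)).$$
These are complexes of Cartier modules over $K$. Let $Z\subset A_n^{d-j}$ be the
module of cocycles, with $n$ so large that $Z$ maps onto $H^{d-j}(X,\omega)$. Define
$$\lambda:Z\to\Omega^1_{K^s},\qquad\lambda(v)=\tr(v\cup\bar\chi).$$
This map is $K$-linear. It is non-zero by Serre duality, and it commutes with $\C$ by
Lemma~\ref{adj}, since $\phi\bar\chi=\bar\chi$.

We claim that $\lambda$ is non-zero on $Z_\infty=\C^N(Z)$. Suppose not, and take
$\eta\neq0$ in $\lambda(Z)$. Then $\C^N(a\eta)=0$ for all $a\in K$. As $K^s$ is
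spanned by $K$ over $(K^s)^{p^N}$, the same holds for all $a\in K^s$. This
contradicts the surjectivity of $\C$ on $\Omega^1_{K^s}=K^s\eta$.

An element $v$ of $Z_\infty$ fixed by $\C$ is a \v Cech cocycle with values in
$\nu_1$. It defines a class $\xi\in H^{d-j}_{\Zar}(X,\nu_1)$ with
$\langle\xi,\chi\rangle=\lambda(v)$. Now apply Lemma~\ref{fixed} to $Z_\infty$.
\end{proof}

\subsection{Computation over the separable closure}

In this subsection we write $E=K^s$.

\begin{lem}\label{onto}
The map $1-\C$ is surjective on every Cartier module $V$ over $E$.
\end{lem}

\begin{proof}
It is bijective on $V/V_\infty$, so we may assume that $\C$ is surjective. Given a
basis $e_1,\dots,e_r$, each vector is uniquely of the form $v=\sum x_{ik}^pt^ie_k$
with $0\leq i<p$. Then
$$v-\C v=\sum x_{ik}^pt^ie_k-\sum x_{ik}\,\C(t^ie_k).$$
The right side defines a homomorphism $\mathbb G_a^{pr}\to\mathbb G_a^r$. Its
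differential is surjective because $\C$ is. So the homomorphism is smooth and
surjective, and hence surjective on points over the separably closed field $E$.
\end{proof}

By (\ref{bock}) with $j=0$, we have $H^d_{\Zar}(X_E,\nu_m)=SK_1(X_E)/p^m$. The norm
maps this group to $\Lambda_m=E^*/p^m$.

\begin{prop}\label{dual}
The Zariski and \'etale cohomology groups of $\nu_m$ on $X_E$ agree. Cup product
and the norm give isomorphisms
$$H^{d-j}(X_E,\nu_m)\simeq\Hom\big(H^j_{\et}(X_E,\Z/p^m),\Lambda_m\big).$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{onto} to the modules $H^0(X_E,\omega(nD))$, for $D$ a hypersurface
section. It shows that
$$0\to\nu_1\to\omega\stackrel{1-\C}{\longrightarrow}\omega\to0$$
is exact in the Zariski topology, as it is in the \'etale topology. Applying the
lemma to the cohomology of $\omega$, we find that
$H^a(X_E,\nu_1)=H^a(X_E,\omega)^{\C=1}$ in either topology. By induction on $m$, the
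two cohomologies of $\nu_m$ agree, and they vanish above degree $d$.

In particular, every class in $H^d(X_E,\nu_1)$ has the form $[\dlog a]_x$, with
$x\in X(E)$ fixed and $a\in E^*$. Up to sign, this is the class of the element $(x,a)$
of $SK_1$. So for $m=1$ the norm agrees with $\tr$ up to sign.

Let $y_1,\dots,y_r$ be a basis of $H^j_{\et}(X_E,\Z/p)$. The map
$$H^{d-j}(X_E,\omega)\to(\Omega^1_E)^r,\qquad v\mapsto(\tr(v\cup y_i))_i$$
commutes with $\C$. It is surjective by (\ref{AS}) and Serre duality. If $v$ lies in
its kernel, then for large $N$ and all $y\in H^j(X_E,\OO)$,
$$\tr(\C^Nv\cup y)=\C^N\tr(v\cup\phi^Ny)=0,$$
because $\phi^Ny\in U^j$. So $\C$ is nilpotent on the kernel, and the map is
bijective on the parts fixed by $\C$. This proves the case $m=1$.

For general $m$, the complex $P=R\Gamma_{\et}(X_E,\Z/p^m)$ is perfect over $\Z/p^m$.
The module $\Lambda_m$ is free, hence injective, over $\Z/p^m$, since $E^*$ has no
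$p$-torsion. Cup product and the norm on the top cohomology group define a morphism
$$R\Gamma_{\et}(X_E,\nu_m)\longrightarrow R\Hom_{\Z/p^m}(P,\Lambda_m)[-d].$$
Its derived tensor product with $\Z/p$ is the morphism for $m=1$, which is an
isomorphism. As $p$ is nilpotent in $\Z/p^m$, the morphism is itself an isomorphism.
\end{proof}

\section{Rigidity of integral cycles}

\subsection{A lemma on function fields}

Recall that an extension $F/k$ is {\bf regular} if it is separable and $k$ is
algebraically closed in $F$. In that case $G_F$ maps onto $G_k$, and $(k^s)^*/p^m$ is
a subgroup of $(F^s)^*/p^m$.

\begin{lem}\label{const}
Let $X$ be defined over a finitely generated field $k$, let $j\geq1$, and let $F/k$
be a finitely generated regular extension. Let
$$u_m:H^j(X)\longrightarrow(F^s)^*/p^m\qquad(m\geq1)$$
be a compatible system of $G_F$-equivariant homomorphisms. Then every $u_m$ takes
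values in $(k^s)^*/p^m$.
\end{lem}

\begin{proof}
We may assume $F\neq k$. Let $x_1,\dots,x_n$ be a separating transcendence basis of
$F/k$, and let $F_1$ be the algebraic closure of $k(x_1,\dots,x_{n-1})$ in $F$. Both
$F/F_1$ and $F_1/k$ are regular. By induction it is enough to treat $n=1$.

Put $M=Fk^s$, so that $\Gal(M/F)=G_k$. The group $G_M$ acts trivially on $H^j(X)$.
Hence $u_m$ takes values in $H^0(M,\nu_m(1))=M^*/p^m$. Let $Y_0$ be the regular
projective curve over $k$ with function field $F$, and let $Y=(Y_0)_{k^s}$. This is a
regular, geometrically integral curve with function field $M$. It need not be smooth.

For a closed point $x$ of $Y$, the maps $\mathrm{ord}_x\circ u_m$ define a linear form
$H^j(X)\to\Z_p$. It is invariant under the stabilizer of $x$, which is open in $G_k$.
By Lemma~\ref{weights}(1) it is zero. So if $f_m\in M^*$ represents $u_m(\chi)$, then
$$\dv f_m=p^mD_m$$
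for a divisor $D_m$. The class of $D_m$ in $\Pic(Y)[p^m]$ does not depend on the
representative, and $pD_{m+1}$ is linearly equivalent to $D_m$. We obtain a
$G_k$-equivariant linear map
$$\delta:H^j(X)\longrightarrow T_p\Pic(Y).$$

Choose a finite purely inseparable extension $k'/k$ such that the normalization $Y'$
of $(Y_0)_{k'}$ is smooth, and let $J$ be the Jacobian of $Y'$. The map
$Y'_{k'k^s}\to Y$ is finite and flat of degree $[k':k]$, and $\Pic(Y'_{k'k^s})$ injects
into $\Pic(Y'_{\bar k})$. Taking norms, we see that the kernel of
$\Pic(Y)\to\Pic(Y'_{\bar k})$ is killed by $[k':k]$. Therefore
$$T_p\Pic(Y)\longrightarrow T_pJ(\bar k)$$
is injective. It is equivariant for $G_k=G_{k'}$. By Lemma~\ref{weights}(2) over $k'$,
we get $\delta=0$.

Thus each $D_m$ is principal, and $f_m$ is a constant times a $p^m$-th power.
\end{proof}

\subsection{The values on integral cycles}

We return to $X$ over $K$.

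\begin{prop}\label{few}
Let $K_0\subset K$ be a field of definition of $X$ such that $K/K_0$ is separable.
Let $j\geq1$ and $\chi\in H^j(X)$. Let $\xi$ belong to $CH^{d+1}(X_{K^s},j+1)$ or, if
$j=d$, to $K_{d+1}(X_{K^s})$. Then
$$\langle\xi,\chi\rangle\in\dlog\,(K_0^s)^* .$$
One can choose $K_0$ countable. Hence the pairing takes only countably many values on
these groups.
\end{prop}

\begin{proof}
We take all separable closures inside $K^s$. The extension $K^s/K_0^s$ is separable,
and so regular. The element $\xi$ is defined over a finitely generated subextension.
This is the function field of a geometrically integral variety $W$ over $K_0^s$. For a
sufficiently large finitely generated subfield $k\subset K_0^s$, the varieties $X$ and
$W$ descend to $k$, and $\xi$ descends to $F=k(W)\subset K^s$. The extension $F/k$ is
regular.

Let $\xi_m\in H^{d-j}_{\et}(X_F,\nu_m)$ be the classes of $\xi$ from Section 3.1.
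Spread $X_F$ out over a smooth $\F_p$-variety with function field $F$, and take the
geometric generic stalk in Theorem~\ref{gros}. The maps
$$u_m(\psi)=\tr_m(\xi_m\cup\psi)\in(F^s)^*/p^m,\qquad\psi\in H^j(X),$$
form a compatible $G_F$-equivariant system. By Lemma~\ref{const}, $u_1(\chi)$ is
represented by some $c\in(k^s)^*$. So $\langle\xi,\chi\rangle=\dlog c$ in
$\Omega^1_{F^s}$, and therefore also in $\Omega^1_{K^s}$.

For the last assertion, start with a finitely generated field of definition
containing $t$. For each of its elements $b=\sum_{i<p}b_i^pt^i$, adjoin the components
$b_i\in K$. Repeat this countably many times, and let $K_0$ be the union. It is
countable and has $t$ as a $p$-basis. Since $t$ is also a $p$-basis of $K$, the extension
$K/K_0$ is separable.
\end{proof}

\section{Main Results}

We can now prove the theorems of the introduction. All the groups in them have at
most the cardinality of the continuum, since $K$ does.

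\begin{proof}[Proof of Theorem~\ref{A}]
Suppose $H^j(X)\neq0$, and choose $\chi$ with $\bar\chi\neq0$. Let
$\Sigma\subset\Omega^1_{K^s}$ be the group of values of $\langle-,\chi\rangle$ on
$CH^{d+1}(X_{K^s},j+1)$. It is countable by Proposition~\ref{few}. By (\ref{bock}), the
pairing induces a homomorphism
$$CH^{d+1}(X_{K^s},j)[p]\longrightarrow\Omega^1_{K^s}/\Sigma .$$
By Proposition~\ref{many}, it takes continuum many values on the classes $\beta(\xi)$
with $\xi\in H^{d-j}_{\Zar}(X,\nu_1)$. These classes come from $CH^{d+1}(X,j)[p]$, which
proves (1).

Suppose $H^j(X)=0$. The groups in the inverse limit are finite, so for some $m$ the
reduction map
$$H^j_{\et}(X_{K^s},\Z/p^m)\to H^j_{\et}(X_{K^s},\Z/p)$$
is zero. Let $\iota:\nu_1\to\nu_m$ be the map induced by multiplication by $p^{m-1}$.
For $\xi\in H^{d-j}(X_{K^s},\nu_1)$ and $\psi\in H^j_{\et}(X_{K^s},\Z/p^m)$, we have
$$\iota\xi\cup\psi=\iota\big(\xi\cup(\psi\bmod p)\big)=0 .$$
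So $\iota\xi=0$ by Proposition~\ref{dual}, and $\beta(\xi)=\beta(\iota\xi)=0$. Every
$p$-torsion class has the form $\beta(\xi)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By (\ref{AS}) we have $H^{d+1}_{\et}(X_{K^s},\Z/p)=0$. Hence $H^d(X)$ maps onto
$H^d_{\et}(X_{K^s},\Z/p)$. Lift a basis of the latter group to elements
$\chi_1,\dots,\chi_r$ of $H^d(X)$. By (\ref{AS}) again, $r=0$ exactly when Frobenius is
nilpotent on $H^d(X,\OO_X)$.

The group $H^0(X,\nu_1)$ injects into $H^0(X_{K^s},\nu_1)$. So by
Proposition~\ref{dual} with $m=1$, the map
$$H^0(X,\nu_1)\to(\Omega^1_{K^s})^r,\qquad\xi\mapsto(\langle\xi,\chi_i\rangle)_i$$
is injective. By Proposition~\ref{few}, the subgroups $K_{d+1}(X)/p$ and
$CH^{d+1}(X,d+1)/p$ of $H^0(X,\nu_1)$ are countable. The whole group is zero if $r=0$.
If $r>0$, it has the cardinality of the continuum by Proposition~\ref{many}. The
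theorem now follows from (\ref{bock}) and (\ref{bockK}).
\end{proof}

\begin{cor}\label{rec}
If the Albanese variety of $X$ has positive $p$-rank, then $(\ker\rho_X)[p]$ has the
cardinality of the continuum.

If $X$ is a curve of $p$-rank zero, then $\ker\rho_X$ is uniquely $p$-divisible. If $X$
is a curve of positive $p$-rank, the $p$-primary torsion of $\ker\rho_X$ is a direct sum
of continuum many copies of $\Q_p/\Z_p$.
\end{cor}

\begin{proof}
The rank of $H^1(X)$ is the $p$-rank of the Albanese variety. If it is positive, then
$SK_1(X)[p]$ has the cardinality of the continuum by Theorem~\ref{A}. The norm to $K^*$
kills this group, since $K^*$ has no $p$-torsion. So $\rho_X$ maps it into the kernel of
$\pi_1^{ab}(X)\to G_K^{ab}$. That kernel is a quotient of $\pi_1^{ab}(X_{K^s})$. Its
pro-$p$ part is therefore a finitely generated $\Z_p$-module, and has finite
$p$-torsion. This proves the first statement.

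For a curve, $\ker\rho_X$ is divisible by Saito \cite{sa}, with the $p$-primary part
completed by Yoshida \cite{yo}. Its $p$-primary torsion is thus a direct sum of copies
of $\Q_p/\Z_p$. The number of copies is given by the first statement when the $p$-rank
is positive, and is zero by Theorem~\ref{B} otherwise.
\end{proof}

\subsection{Examples}

\noindent I. Let $X$ come from an elliptic curve over $\F_q$ with a rational point $Q$
of order $p$. Let $f$ be a function defined over $\F_q$ with divisor $p(Q)-p(O)$. For
$a\in K^*$, the form $\xi_a=\dlog a\wedge\dlog f$ lies in $H^0(X,\nu_1)$, and
$$\beta(\xi_a)=\pm\big((Q,a)-(O,a)\big)\in SK_1(X).$$
The form $\dlog f$ is regular and non-zero. So for $\bar\chi\neq0$ the value
$\langle\xi_a,\chi\rangle$ is a fixed non-zero multiple of $\dlog a$. Here we may take
$K_0=\F_q$ in Proposition~\ref{few}, so the pairing vanishes on integral cycles. Hence
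$a\mapsto(Q,a)-(O,a)$ embeds all of $K^*/p$ in $SK_1(X)$.

\medskip
\noindent II. Let $X$ be an abelian variety of dimension $d$ and $p$-rank $e$ over $K$.
Then $H^j(X)=\bigwedge^j\Z_p^{\,e}$. So $CH^{d+1}(X,j)$ has uncountable $p$-torsion for
$1\leq j\leq e$, while $CH^{d+1}(X_{K^s},j)$ has none for $e<j\leq d$.

\medskip
\noindent III. For a K3 surface $X$ over $K$, the group $K_2(X)$ has $p$-torsion if and
only if $X$ is ordinary. Take $p$ odd and let $X$ be the Fermat quartic. In the standard
basis of $H^2(X,\OO_X)$, Frobenius is given by the coefficient of
$(x_0x_1x_2x_3)^{p-1}$ in $(x_0^4+x_1^4+x_2^4+x_3^4)^{p-1}$. So $K_2(X)[p]$ has the
cardinality of the continuum when $p\equiv1\pmod 4$, and is zero when
$p\equiv3\pmod 4$.

\end{document}
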